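\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newcommand\cL{\mathcal L}
\newcommand\cP{\mathcal P}
\newcommand\cN{\mathcal N}
\newcommand\cE{\mathcal E}
\newcommand\F{\mathbb{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand\Lm[1]{Lemma~\ref{l:#1}}
\newcommand\Th[1]{Theorem~\ref{t:#1}}

\title{Small symmetric differences of lines\\ and a quadratic reciprocity law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $q$ be odd, let $R$ be a set of lines in $PG(2,q)$ and let $S$ be their
symmetric difference. Suppose that a positive proportion of the lines miss $S$
and a positive proportion of the points miss~$R$. Then both sets have size $O(q)$,
but the constant may be arbitrarily large. We show that there are only
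$q^{O(\log q)}$ such configurations. We also show that if $S$ lies on a curve of
degree $o(q^{1/4})$, or on $o(\sqrt q)$ curves of bounded degree, then $S$ is the
symmetric difference of boundedly many points, lines, conics and projective triangles.
\end{abstract}

\section{Introduction}

Throughout, $q$ is a power of an odd prime~$p$, $\chi$ is the quadratic character
of~$\F_q$, and $\cP$ and $\cL$ are the sets of points and lines of $PG(2,q)$.
Sums of sets are symmetric differences, and conics are non-degenerate.
For $S\subseteq\cP$ let $\cL^o(S)$ be the set of \emph{odd secants} of~$S$, the lines
meeting $S$ in an odd number of points. For $R\subseteq\cL$ define $\cP^o(R)$ dually,
so that $\cP^o(R)$ is the sum of the lines in~$R$.

Balister, Bollob\'as, F\"uredi and Thompson~\cite{BBFT} studied
\[
 f(r)=\min\{|\cP^o(R)|:R\subseteq\cL,\ |R|=r\}.
\]
They proved that $f(r)=O(q)$ when $Cq^{3/2}<r<q^2-Cq^{3/2}$, and asked what happens for
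smaller~$r$. When $r=O(q)$, their examples with $O(q)$ odd points all have $r$ close
to a multiple of $q/2$. This suggests the problem of describing all
configurations in which both $R$ and $\cP^o(R)$ have size $O(q)$.

The earlier results that we know of concern sets of about $q$ points. The model is
Segre's theorem~\cite{Segre} that every oval is a conic.
Vandendriessche~\cite{Van} and Csajb\'ok~\cite{Csa} classified the sets with
$|S|+|\cL^o(S)|\le2q$, and Ball and Csajb\'ok~\cite{BC} showed that $q+2$ points have at
least $2q-O(1)$ odd secants. For such sets almost every line through a point of $S$
is a bisecant, and one can apply Segre's lemma of tangents, as in \cite{BC,BSW}.
For sets of $Cq$ points this is no longer so. We shall see that the lemma of tangents
survives modulo squares, and that this gives information for every~$C$.

By \cite[Lemma~1]{BBFT}, if $|S|$ is even and $R=\cL^o(S)$, then $|R|$ is even and
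$S=\cP^o(R)$, and conversely. We then call $(S,R)$ a \emph{dual pair}. Write $\cE$ for the
set of lines missing~$S$, and $\cN$ for the set of \emph{nuclei}, the points on no line
of~$R$. The pair is \emph{$\delta$-thin} if
\[
 |\cE|\ge\delta q^2\qquad\text{and}\qquad|\cN|\ge\delta q^2 .
\]
At most $|R|+|S|(q+1)/2$ lines meet~$S$, so for large $q$ every dual pair with
$|S|,|R|\le(2-3\delta)q$ is $\delta$-thin. There are also much larger examples: a sum
of $k$ distinct conics has about $kq$ points and is $(2^{-k}-o(1))$-thin.

By a \emph{triangle} we mean a projective image of the set of points
\[
 [0:1:-t],\quad[-t:0:1],\quad[1:-t:0],\qquad\chi(t)=-1 .
\]
This is a version of the classical projective triangle. If $abc\ne0$, the line
$aX+bY+cZ=0$ contains one of these points for each non-square among $b/c$, $c/a$
and $a/b$. Hence every odd secant passes through one of the three vertices.

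Define the \emph{weight} of a reduced plane curve to be the sum of the squares of the
degrees of its components over~$\overline{\F}_q$. Our main result is the following.

\begin{theorem}\label{t:main}
 For every $\delta>0$ there are $\varepsilon>0$ and $K$ with the following property.
 If\/ $(S,R)$ is $\delta$-thin and all but $\varepsilon q$ points of $S$ lie on a curve of
 weight at most $\varepsilon\sqrt q$, then $S$ is the sum of at most $K$ points, lines,
 conics and triangles.
\end{theorem}

Here $S$ may be an arbitrary subset of the curve, nothing algebraic is assumed
about~$R$, and $p$ is any odd prime. In bounded degree we can also dispense with thinness.

\begin{corollary}\label{c:alg}
 Let\/ $p>d$. Suppose that $R\subseteq\cL$ lies on a curve of degree at most $d$ in the
 dual plane, and that $S=\cP^o(R)$ lies on a curve of degree at most~$d$. Then $S$ is
 the sum of\/ $O_d(1)$ points, lines, conics and triangles, and each of\/ $|R|$ and\/
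 $|S|$ is within $O_d(\sqrt q)$ of a multiple of\/~$q/2$.
\end{corollary}

Two further results need no algebraic hypothesis on~$S$. \Th{curve} describes how any
thin pair meets a curve of small weight, and the next theorem shows that thin pairs are
very scarce. The trivial bound here is $q^{O(q)}$.

\begin{theorem}\label{t:count}
 For every $C\ge1$ there are at most $q^{O_C(\log q)}$ dual pairs with $|S|\le Cq$ and\/
 $|\cN|\ge q^2/C$.
\end{theorem}

These results stop short of a full classification. We have not been able to remove the
curve from \Th{main}, and so we obtain no new lower bound on $f(r)$ itself. We return to this
at the end of the paper.

We shall often use the following standard estimate and its dual.

\begin{lemma}\label{l:var}
 If\/ $A\subseteq\cP$ and\/ $\mu=|A|(q+1)/|\cP|$, then
 $\sum_{\ell\in\cL}(|\ell\cap A|-\mu)^2\le q|A|$. In particular, $O(q^3/|A|)$ lines miss~$A$.
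\end{lemma}
\begin{proof}
Double counting shows that $\mu$ is the mean of $|\ell\cap A|$ and that
$\sum_\ell|\ell\cap A|^2=|A|^2+q|A|$. Also $|\cL|\mu^2\ge|A|^2$.
\end{proof}

Thus a $\delta$-thin pair has $|S|,|R|=O(q/\delta)$, and \Th{count} applies to it. We also note
that $n$ points have at least $n(q+2-n)$ tangents. Consequently,
\begin{equation}\label{e:small}
 |S|\le q/2\quad\text{implies}\quad|S|\le2|\cL^o(S)|/q .
\end{equation}

\section{A reciprocity law}

Let $(S,R)$ be a dual pair, and write $R_x$ for the set of lines of $R$ through~$x$.
Then $|R_x|$ is even if and only if $x\notin S$. Fix a vector representing each point and a linear form
representing each line. For $\ell\notin R$ and $x\in\ell$ put
\[
 u_\ell(x)=\prod_{s\in S\setminus\ell}\chi(\ell(s))\prod_{s\in S\cap\ell}\chi(\lambda(s)),
\]
where $\lambda$ is any other line through~$x$. Each product has an even number of
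factors, and the restriction of $\lambda$ to $\ell$ is determined by $x$ up to a scalar.
So $u_\ell(x)$ depends neither on $\lambda$ nor on the scaling of~$\ell$. Moreover,
\begin{equation}\label{e:u}
 \text{$u_\ell$ is $\chi$ of a binary form on $\ell$ with root set $S\cap\ell$, all roots simple.}
\end{equation}
For $\ell\in R$ put $u_\ell=0$. The next lemma says that when we fix $x$ and vary~$\ell$, the
dual of \eqref{e:u} holds. It is our substitute for the lemma of tangents.

\begin{lemma}\label{l:rec}
 For every $x\notin S$ there is a form $T_x=c_x\prod_{m\in R_x}m$, with $c_x\in\F_q^\times$,
 such that
 \[
  u_{xy}(x)=\chi(T_x(y))\qquad\text{for all }y\ne x .
 \]
\end{lemma}
\begin{proof}
If $xy\in R$ then both sides vanish. Let $\ell=\det(x,y,\cdot)$ and
$\ell'=\det(x,y',\cdot)$ be distinct lines outside~$R$, and use each as the auxiliary line
$\lambda$ for the other. The factors coming from the points of $\ell\cup\ell'$ cancel, leaving
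\[
 u_\ell(x)u_{\ell'}(x)=\prod_{s\in S\setminus(\ell\cup\ell')}\chi(\ell(s)\ell'(s)).
\]
If $s$ lies on the line $m$ through~$x$, then $\det(x,\cdot,s)$ is a multiple of~$m$, so the
factor of $s$ is $\chi(m(y)m(y'))$. Only the odd secants $m$ contribute. Hence
$u_{xy}(x)\prod_{m\in R_x}\chi(m(y))$ is the same for all lines $xy\notin R$.
\end{proof}

Putting $T_x=0$ for $x\in S$, the formula holds for all~$x$. If $x\in\cN$, then $u_\ell(x)$
is a sign $\alpha(x)$ independent of~$\ell$. If $\ell\in\cE$, then it is a sign
$\beta(\ell)$ independent of~$x$.

We shall combine \Lm{rec} with the following forms of Weil's bound.

\begin{lemma}[Weil~\cite{Weil}, Perel'muter~\cite{Per}]\label{l:weil}
 Let\/ $T$ be a ternary form over $\F_q$ of even degree~$k$.
 \begin{itemize}
 \item[(a)] Let $Y$ be an absolutely irreducible plane curve of degree $e$ over~$\F_q$.
 Then $|Y(\F_q)|\le q+1+e^2\sqrt q$. If\/ $T$ meets $Y$ with odd multiplicity at some point
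 over~$\overline{\F}_q$, then $\sum_{y\in Y(\F_q)}\chi(T(y))=O((e^2+ek)\sqrt q)$.
 \item[(b)] If\/ $T$ is not a constant times a square, then
 $\sum_{y\in\cP}\chi(T(y))=O_k(q^{3/2})$.\qed
 \end{itemize}
\end{lemma}

\section{Intersections with curves}

In this section $\delta$ is fixed and $q\to\infty$. Implied constants may depend on~$\delta$.

\begin{theorem}\label{t:curve}
 Let\/ $(S,R)$ be $\delta$-thin and let $Z$ be any curve of weight $o(\sqrt q)$. Then all but
 $o(q)$ points of $S\cap Z$ lie on $O(1)$ components of~$Z$, each of which is either a line
 or a conic with all but $o(q)$ of its points in~$S$.
\end{theorem}

We need a lemma about lines that are tangent to a curve wherever they meet it.

\begin{lemma}\label{l:tang}
 Let $Y$ be an irreducible plane curve of degree $e\ge2$ over~$\overline{\F}_q$.
 \begin{itemize}
 \item[(a)] Through any point $P$ there are $O(e^2)$ lines that meet $Y$ with even multiplicity
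 at every point other than~$P$.
 \item[(b)] If\/ $e\ge3$, then there are $O(e^4)$ lines that meet $Y$ with even multiplicity
 at every point.
 \end{itemize}
\end{lemma}
\begin{proof}
(a) Take affine coordinates in which the lines through $P$ are $x=a$. Write the equation
of $Y$ as $G(x,y^{p^h})=0$, with $G$ irreducible and separable in its second variable. For all but
$O(e^2)$ values of~$a$, the polynomial $G(a,\cdot)$ has positive degree and simple roots. The line
$x=a$ then meets $Y$ at an affine point with the odd multiplicity~$p^h$.

(b) We first show that there are only finitely many such lines. By (a), finitely many of
them contain a singular point, and the others are tangents. In odd characteristic the general
tangent has contact of order either $2$ or a power of~$p$. In the first case $Y$ is reflexive,
and its general tangent touches it only once (see \cite{HK}). As $e\ge3$, in both cases the general
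tangent has an intersection of odd multiplicity.

Now restrict the equation of $Y$ to the line $y=ax+b$. The coefficients of the resulting polynomial in $x$ have degree
at most $e$ in $(a,b)$. The vertical lines and those for which the coefficient of $x^e$
vanishes lie in at most $e+1$ pencils, which are covered by~(a). For the other lines the
polynomial, made monic, must be the square of its truncated square root. This gives equations of degree
at most $e^2$ in $(a,b)$. By B\'ezout's theorem they have at most $e^4$ isolated solutions.
\end{proof}

\begin{proof}[Proof of \Th{curve}]
We may assume that $S\ne\emptyset$. Multiplying the vector of one point of $S$ by a non-square
changes the sign of every~$u_\ell$, so we may suppose that $\alpha=1$ on at least half
of~$\cN$. If $x\in\cN$ lies on $\ell\in\cE$, then $\alpha(x)=\beta(\ell)$. Applying \Lm{var} and then
its dual, we find that
\begin{equation}\label{e:norm}
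 \beta=1\text{ on }\cE\text{ and }\alpha=1\text{ on }\cN,\text{ with $O(q)$ exceptions.}
\end{equation}
For $g\colon\cP\to[-1,1]$ and $y\in\cP$, \Lm{rec} gives two expressions for the same sum:
\begin{equation}\label{e:W}
 W_g(y):=\sum_{x\ne y}g(x)\chi(T_x(y))=\sum_{\ell\ni y}\ \sum_{x\in\ell\setminus\{y\}}g(x)u_\ell(x).
\end{equation}
Since $\sum_{\ell\ni y}|\ell\cap S|=O(q)$, the second expression, \eqref{e:u} and \Lm{weil} yield
\begin{equation}\label{e:W1}
 W_1(y)=q\sum_{\ell\in\cE,\ \ell\ni y}\beta(\ell)+O(q^{3/2}).
\end{equation}
In particular, $W_1(y)=O(q^{3/2})$ for $y\in S$. But the nuclei contribute about $|\cN|$ to the
first expression. We shall find out which terms can cancel them as $y$ moves along a curve.

Let $D=o(\sqrt q)$ be the weight of $Z$ and put $\rho=q^{3/4}/\sqrt D$. Then $\rho/\sqrt q\to\infty$ and
$D\rho=o(q)$. Call a point \emph{rich} if it is on at least $\rho$ lines of~$R$. Any $k$ rich points
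are on at least $k\rho-\binom k2$ lines of~$R$, so there are $O(q/\rho)=o(\sqrt q)$ rich points.

The components of $Z$ not defined over $\F_q$ have at most $D$ rational points in all, and we ignore them.
Let $Y$ be one of the others, of degree~$e$. Call a line $m\in R$, $m\ne Y$, \emph{$Y$-even} if every
point at which it meets $Y$ with odd multiplicity is rich. Call a point $x\notin S\cup\cN\cup Y$
\emph{$Y$-special} if all lines of $R_x$ are $Y$-even. Let $A_Y$ be the set of $Y$-special points.

\medskip
\noindent{\bf Claim 1.} Fix $\eta>0$. For each~$g$, all but $O_\eta(\rho+e^2\sqrt q)$ points $y\in Y(\F_q)$ satisfy
\[
 \Big|W_g(y)-\sum_{x\in\cN}g(x)-\sum_{x\in A_Y}g(x)\chi(T_x(y))\Big|\le\eta q^2 .
\]

Indeed, let $U=\cP\setminus(S\cup\cN\cup Y\cup A_Y)$. By \eqref{e:norm}, the expression in question is
$V(y)+O(q)$, where $V(y)=\sum_{x\in U}g(x)\chi(T_x(y))$. If $x\in U$, then some $m\in R_x$ meets $Y$ with odd
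multiplicity at a point $z$ that is not rich. (The point $z$ need not be rational.) No other line of $R_x$
contains~$z$, because $x\notin Y$. At most $\rho(q+1)$ points $x'$ are on a line of $R$ through~$z$.
For every other $x'\in U$, the form $T_xT_{x'}$ meets $Y$ with odd multiplicity at~$z$. The average of
$|R_x|$ over $\cP$ is $O(1)$, so \Lm{weil} gives
\[
 \sum_{y\in Y(\F_q)}V(y)^2\le\sum_{x,x'\in U}\Big|\sum_{y\in Y(\F_q)}\chi(T_x(y)T_{x'}(y))\Big|
 =O\big(q^4(\rho+e^2\sqrt q)\big).
\]
This proves Claim~1.

\medskip
Call $Y$ \emph{essential} if $|A_Y|\ge\delta q^2/2$. If $Y$ is not essential, then by \eqref{e:W1} every
point of $S\cap Y$ is an exception to Claim~1 with $g=1$ and $\eta=\delta/4$. Hence the inessential
components contain only $O(D\rho+D\sqrt q)=o(q)$ points of~$S$.

\medskip
\noindent{\bf Claim 2.} There are $O(1)$ essential components. Each is a line, or a conic with at least
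$\delta q/3$ of its tangents in~$R$.

\medskip
Only $o(q)$ lines contain two rich points. If $e\ge2$, then by \Lm{tang}(a) the number of $Y$-even lines with exactly one rich
point is $o(e^2\sqrt q)=o(q)$. If $e\ge3$, then by \Lm{tang}(b) the number with no rich point is $O(e^4)=o(q)$.
So in that case $|A_Y|=o(q^2)$.

If $e=2$, then the $Y$-even lines with no rich point are tangents. An essential conic therefore has at
least $\delta q/3$ tangents in~$R$. Two conics have at most four common tangents and $|R|=O(q)$, so there are $O(1)$
essential conics.

Finally, let $e=1$, and discard the $o(q^2)$ points that are rich or lie on a line with two rich points.
A remaining point $x\in A_Y$ is on at least two lines of~$R$. Each contains exactly one rich point, and
these rich points are distinct and lie on~$Y$. So $x$ determines~$Y$, and there are $O(1)$ essential lines.
This proves Claim~2.

\medskip
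It remains to fix $c>0$ and show that an essential conic $Y$ with $|S\cap Y|\ge cq$ has all but $o(q)$ of its
points in~$S$. Below, `most' means all but $o(q)$ points of~$Y$.

For all but $o(q^2)$ points $x\in A_Y$, the set $R_x$ consists of two tangents of~$Y$. Then $x$ is external
to~$Y$, and $\chi(T_x)$ is constant on $Y$ away from the two points of contact. So Claim~1 shows that $W_1$
is constant up to $o(q^2)$ at most points of~$Y$. Since $W_1=o(q^2)$ on $S\cap Y$, we get
\begin{equation}\label{e:zero}
 W_1(y)=o(q^2)\quad\text{for most }y\in Y.
\end{equation}
By \eqref{e:norm} and \eqref{e:W1}, it follows that only $o(q^2)$ lines of $\cE$ contain a rational point of~$Y$.

We have now shown, for any thin pair, that a conic with a positive proportion of its points in $S$ is met by
$o(q^2)$ lines of~$\cE$. By Claim~2 we may apply this in the dual plane, to $(R,S)$ and the dual conic of~$Y$.
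Thus only $o(q^2)$ nuclei lie on a rational tangent of~$Y$, and almost all nuclei are internal points.
If $g$ is the indicator function of the internal points, Claim~1 gives
\begin{equation}\label{e:big}
 W_g(y)=|\cN|+o(q^2)\quad\text{for most }y\in Y.
\end{equation}

Choose the equation $Q$ of $Y$ so that $g=(1-\chi(Q))/2$ off~$Y$, and let $y\in Y\setminus S$. On every line $\ell$ through $y$
other than the tangent, $y$ is a simple root of $Q$ and is not in $S\cap\ell$. Hence the second expression in
\eqref{e:W}, with \eqref{e:u} and \Lm{weil}, gives $W_{\chi(Q)}(y)=O(q^{3/2})$. Therefore
$W_g(y)=W_1(y)/2+O(q^{3/2})$, and $y$ is an exception to \eqref{e:zero} or to \eqref{e:big}. So
$|Y\setminus S|=o(q)$.
\end{proof}

\section{Triangles and the classification}

To prove \Th{main} we must identify the points of $S$ on the linear components. For a line $L$ and a set $E\subseteq L$ of even size,
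let $H(L,E)$ be the set of $y\in L$ such that
\[
 \prod_{P\in E}\chi(\lambda(P))=-1,
\]
where $\lambda$ is any other line through~$y$. Away from $E\cup E'$ we have $H(L,E)+H(L,E')=H(L,E+E')$.
If $P$, $P'$ and $P''$ are not collinear, then
\[
 H(PP',\{P,P'\})+H(P'P'',\{P',P''\})+H(P''P,\{P'',P\})
\]
is a triangle, as one sees by taking their vectors as a basis. We denote it by $\Delta(P,P',P'')$.

\begin{proof}[Proof of \Th{main}]
Suppose not, and take counterexamples with $\varepsilon\to0$ and $K\to\infty$. Then $q\to\infty$, because $S$ is the sum of its points.
By \Th{curve}, all but $o(q)$ points of $S$ lie on lines and conics $Z_1,\dots,Z_n$, where $n=O(1)$, and all but
$o(q)$ points of each conic $Z_i$ are in~$S$. Let $F_i$ be an equation of~$Z_i$. We keep the normalization \eqref{e:norm}.

All but $o(q^2)$ lines $\ell$ are outside~$R$, meet $\bigcup Z_i$ transversally, and avoid the $o(q)$ exceptional
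points. For such a line, $S\cap\ell=\bigcup_{i\in\tau(\ell)}(Z_i\cap\ell)$ for some set $\tau(\ell)$ of indices,
the intersections being taken over~$\overline{\F}_q$. By \eqref{e:u}, there is a sign $\sigma(\ell)$ such that
\begin{equation}\label{e:type}
 u_\ell=\sigma(\ell)\,\chi\Big(\prod_{i\in\tau(\ell)}F_i\Big)\quad\text{on }\ell .
\end{equation}
Call $\ell$ \emph{regular} if at least $q^{3/2}$ of these lines have the same pair $(\sigma,\tau)$. All but $o(q^2)$ lines are regular.
By \Lm{var}, the regular lines with a given pair cover all but $O(q^{3/2})$ points. So there is a nucleus
$x_0\notin\bigcup Z_i$ with $\alpha(x_0)=1$ that lies on a regular line of every kind. Rescale the $F_i$ so that
$F_i(x_0)=1$. Then \eqref{e:type} holds with $\sigma(\ell)=1$ for every regular line.

Suppose that $L=Z_j$ is a line. By \Lm{weil}(b), a positive proportion of the vectors $x$ satisfy $\chi(F_j(x))=-1$ and
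$\chi(F_i(x))=1$ for all $i\ne j$. (For a product of odd degree the character sum over all vectors is zero.) Choose such an $x\notin S$
that lies on $O(1)$ lines of $R$ and on $o(q)$ irregular lines. If $y\in L$ and $xy$ is regular, then \Lm{rec} and \eqref{e:type} give
\[
 \chi(T_x(y))=u_{xy}(x)=\begin{cases}-1&\text{if }y\in S,\\ \phantom{-}1&\text{if }y\notin S.\end{cases}
\]
Put $E_L=\{m\cap L:m\in R_x\}$, a set of bounded even size. We have shown that $S\cap L$ differs in $o(q)$ points from
$H(L,E_L)$ or from its complement in~$L$.

Almost every line meets $S$ and each of the conics in an even number of points. Hence
$\prod_L\prod_{P\in E_L}\chi(\ell(P))$ has the same value for all but $o(q^2)$ lines~$\ell$. By the dual of \Lm{weil}(b), each point
belongs to an even number of the sets~$E_L$.

Choose a line $L_0$ that avoids all the sets $E_L$ and is not one of the~$Z_i$, and choose $P_0\in L_0\setminus\bigcup Z_i$. Consider the sum
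\[
 \sum_L\sum_{P\in E_L}\Delta(P_0,\,P,\,L\cap L_0).
\]
The contribution of the side $P_0P$ depends only on~$P$, so it occurs an even number of times. The contribution of the side $L_0$ depends only on~$L$,
so it too occurs an even number of times. The contributions of the side $L$ add up to $H(L,E_L)$, apart from $O(1)$ points.

Thus, adding $O(1)$ conics, triangles and lines to~$S$, we obtain a set $S'$ with $o(q)$ points. Conics and triangles have $O(q)$ odd
secants, and a line has all other lines as odd secants. So either $\cL^o(S')$ or its complement has size $O(q)$. Only $o(q^2)$ lines meet~$S'$,
so $|\cL^o(S')|=O(q)$. Now \eqref{e:small} gives $|S'|=O(1)$, contradicting $K\to\infty$.
\end{proof}

For the corollary we quote a consequence of the Chebotarev density theorem. Curves of degree less than $p$ are reflexive, so the monodromy group of the
line sections below is a product of full symmetric groups.

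\begin{lemma}[see Entin~\cite{Entin}]\label{l:cheb}
 Let $Y_1,\dots,Y_k$ be distinct absolutely irreducible plane curves over~$\F_q$, with degrees between $2$ and~$d$, where $d<p$.
 Then at least $3^{-k}q^2-O_{d,k}(q^{3/2})$ lines contain no rational point of any~$Y_i$.\qed
\end{lemma}

\begin{proof}[Proof of Corollary~\ref{c:alg}]
We may take $q$ large. Adding one line to both $R$ and $S$ if necessary, we may assume that $(S,R)$ is a dual pair. By \Lm{cheb}, a positive proportion of the
lines $\ell$ are outside $R$ and meet the curve containing $S$ in rational points only at smooth points of its rational linear components~$L_i$.
A positive proportion of these have the same set $I=\{i:\ell\cap L_i\in S\}$, and $|I|$ is even. Adding the lines $L_i$, $i\in I$, to both $S$ and $R$ gives a dual
pair for which all these lines $\ell$ are in~$\cE$.

Dually, by adding $O_d(1)$ points to $S$ and their pencils to~$R$, we make a positive proportion of the points nuclei. This removes only $O_d(q)$ lines
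from~$\cE$. The new pair is thin, and \Th{main} applies.

Up to $O_d(1)$ points, $S$ is therefore a union of $O_d(1)$ conics and sets on distinct lines~$L$, each of the form $H(L,E)$ or $L\setminus H(L,E)$ with $|E|=O_d(1)$.
By \Lm{weil}, $H(L,E)$ is empty or has $q/2+O_d(\sqrt q)$ points. This gives the size of~$S$, and that of $R$ follows by duality.
\end{proof}

\section{The number of pairs}

We now prove \Th{count}. Fix~$C$, put $\delta=1/C$, and let $q$ be large. Call $S$ \emph{admissible} if its dual pair satisfies the
hypotheses of the theorem. By \Lm{var}, an admissible set has $O(q)$ odd secants. Let $\varphi_S$ be the function equal to $\alpha$ on $\cN$ and to $0$ elsewhere.

The first lemma shows that $O(\log q)$ lines nearly determine~$\varphi_S$. It uses random sampling, in a way familiar from list decoding and property testing.

\begin{lemma}\label{l:net}
 For every $\eta>0$, the admissible sets can be divided into $q^{O_{C,\eta}(\log q)}$ classes such that, for $S$ and $S'$ in the same class,
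 $\varphi_S$ and $\varphi_{S'}$ differ in at most $51\eta q^2$ points.
\end{lemma}
\begin{proof}
Let $k=2C/\eta$. A \emph{test} is a line together with a function on it, which is $\chi$ of a binary form of even degree at most~$k$ (possibly the zero form). We
extend the function by zero to~$\cP$. There are $q^{O(1)}$ tests. Put $\tilde u_\ell=u_\ell$ if $|S\cap\ell|\le k$ and $\tilde u_\ell=0$ otherwise. Then each $\tilde u_\ell$ is a test. Let
\[
 w_S=\frac1{q+1}\sum_{\ell\in\cL}\tilde u_\ell .
\]
By Lemmas \ref{l:rec} and \ref{l:weil}, the average of $u_\ell(x)$ over the lines through $x$ is $\varphi_S(x)+O(|R_x|/\sqrt q)$. At most $Cq(q+1)/k$ lines have more than $k$ points of~$S$.
Hence
\begin{equation}\label{e:l1}
 \sum_x|w_S(x)-\varphi_S(x)|\le\eta q^2 .
\end{equation}

Let $\psi$ be a test on the line~$m$, and let $\ell$ be a uniformly random line. Consider the value of $\tilde u_\ell\psi$ at $\ell\cap m$, taken to be $0$ if $\ell=m$. It lies in $[-1,1]$ and has mean
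$q^{-1}\sum_xw_S(x)\psi(x)+O(1/q)$. By Hoeffding's inequality, there is a sequence of $O(\log q)$ lines, of length independent of~$S$, over which the average of this value is within $\eta$ of
$q^{-1}\sum_xw_S(x)\psi(x)$ for every test~$\psi$. Choose such a sequence, and record the tests $\tilde u_\ell$ on its lines. Classify the sets $S$ by their records, of which there are $q^{O(\log q)}$.

If $S$ and $S'$ have the same record, then $|\sum_x(w_S-w_{S'})\psi|\le2\eta q$ for every test~$\psi$. Each of $w_S$ and $w_{S'}$ is a sum of $|\cL|$ tests divided by $q+1$, so
\[
 \sum_x(w_S(x)-w_{S'}(x))^2\le5\eta q^2 .
\]
Wherever $\varphi_S\ne\varphi_{S'}$, one of $|\varphi_S-w_S|$, $|w_S-w_{S'}|$ and $|w_{S'}-\varphi_{S'}|$ is at least $1/3$. Together with \eqref{e:l1}, this gives the result.
\end{proof}

Call sets $S_0,\dots,S_t$ \emph{independent} if $S_v:=\sum_{i=1}^tv_i(S_i+S_0)$ has more than $q/2$ points for every non-zero $v\in\F_2^t$.

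\begin{lemma}\label{l:indep}
 There is a $t=t(C)$ such that the following holds for large~$q$. If $S_0,\dots,S_t$ are admissible, and the functions $\varphi_{S_i}$ are non-zero and equal to each other at every point of a set $\cN^*$
 of size at least $\delta q^2/2$, then $S_0,\dots,S_t$ are not independent.
\end{lemma}
\begin{proof}
Put $M=\lceil200/\delta^2\rceil$ and take $t>31\cdot2^M/\delta$. Let $S^*=\bigcup S_i$ and $R^*=\bigcup\cL^o(S_i)$. The lines of $R^*$ miss~$\cN^*$, so $|R^*|\le3q/\delta$ by \Lm{var}.
Hence at most $\delta q^2/60$ points are on more than $M$ lines of~$R^*$.

For $\ell\notin R^*$ and $x\in\ell\setminus S^*$, define $\Phi(x,\ell)\in\F_2^t$ by
\[
 (-1)^{\Phi_i(x,\ell)}=u^{S_i}_\ell(x)\,u^{S_0}_\ell(x),
\]
where the superscript indicates the set used to define~$u_\ell$. Suppose that $x$ is on at most $M$ lines of~$R^*$. By \Lm{rec}, $\Phi(x,xy)$ is determined by $x$ and the signs $\chi(m(y))$ of these lines~$m$.
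So $\Phi(x,\cdot)$ takes at most $2^M$ values.

For $\gamma\in\F_2^t$, let $X_\gamma$ be the set of points $x$ for which $\Phi(x,\cdot)$ takes the value~$\gamma$. Call $\gamma$ \emph{popular} if $|X_\gamma|>\delta q^2/20$. In that case $X_\gamma$ contains at least $\delta q^2/30$ points
that are on at most $M$ lines of~$R^*$. By double counting, fewer than $t$ vectors are popular. So some non-zero $v^*\in\F_2^t$ is orthogonal to all of them.

By \Lm{var}, all but $o(q^2)$ lines $\ell$ are outside $R^*$ and contain at most $q^{1/4}$ points of~$S^*$, at least $\delta q/4$ points of~$\cN^*$, and at most $\delta q/10$ points of $X_\gamma$ for each unpopular~$\gamma$.
Take such a line, and let $V$ be the subspace of those $v$ with $S_v\cap\ell=\emptyset$.

By \eqref{e:u}, on $\ell\setminus S^*$ the function $(-1)^{v\cdot\Phi(x,\ell)}$ is $\chi$ of a binary form whose roots are simple and form the set $S_v\cap\ell$. If $v\notin V$, its sum is $o(q)$ by \Lm{weil}. If $v\in V$, it is constant,
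and the constant is $1$ because $\Phi$ vanishes on~$\cN^*$. By Fourier inversion, $\Phi(\cdot,\ell)$ takes every value in $V^\perp$ equally often, up to $o(q)$.

The value $0$ is taken at least $\delta q/4$ times. So each $\gamma\in V^\perp$ is taken more than $\delta q/10$ times, and must be popular. It follows that $v^*\in V$, that is, $\ell$ misses~$S_{v^*}$.
Thus only $o(q^2)$ lines meet~$S_{v^*}$, and so $|S_{v^*}|\le q/2$.
\end{proof}

\begin{proof}[Proof of \Th{count}]
Take $t$ from \Lm{indep}, and apply \Lm{net} with $\eta=\delta/(102t)$. Any $t+1$ sets in one class satisfy the hypothesis of \Lm{indep}. Choose a maximal independent family $S_0,\dots,S_j$ in a class, so that $j<t$.
If $S$ is any set in this class, then $S+S_0+S_v$ has at most $q/2$ points for some $v\in\F_2^j$. It has $O(q)$ odd secants, so by \eqref{e:small} it has $O(1)$ points. Hence each class contains $q^{O(1)}$ sets.
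\end{proof}

\bigskip

We believe that the curve in \Th{main} is unnecessary.

\begin{conjecture}\label{c:thin}
 If\/ $(S,R)$ is $\delta$-thin, then $S$ is the sum of\/ $O_\delta(1)$ points, lines, conics and triangles.
\end{conjecture}

Thinness cannot simply be replaced by $|S|,|R|=O(q)$, as the sum of two disjoint Baer subplanes shows~\cite{BBFT}. For prime $q$ we expect that it can.
That would give $f(r)/q\to\infty$ whenever $r/q$ tends to a finite limit that is not a multiple of $1/2$.

The obstacle to Conjecture~\ref{c:thin} is in Claim~1. Without a curve one needs cancellation in a character sum over an arbitrary set of about $q$ points of the plane, and this is exactly the square-root barrier.
Cochrane~\cite{Coch} has recently passed the corresponding barrier for cliques in Paley graphs, but we do not see how to use this here. A first step might be to replace the bound in \Th{count} by $q^{O_C(1)}$.

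\end{document}
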